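# Exact bounds on the penetration depth and the absence of multiscaling in two-dimensional DLA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that off-lattice DLA in the plane is a simple fractal, with a penetration depth $\xi$ proportional to the cluster radius $R$ and no multiscaling. We replace part of this evidence by proofs, valid at every level of noise reduction. We show that $R_N^2\le C\sum_{k<N}\sqrt{\xi_k+\ln N}$. This sharpens Kesten's bound $R\lesssim N^{2/3}$, and for any dimension $D<2$ it forces $\xi$ to grow at least as $R^{4-2D}$. In particular $\xi/R$ cannot tend to zero with a correction to scaling exponent above $2-3/D\approx0.25$. Multiscaling of the mass is excluded throughout the region that typical clusters reach. The ensemble variance of the mass is given exactly in terms of the distribution of deposition radii. Whether $\xi/R$ stays away from zero is not settled unconditionally.

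## I. INTRODUCTION

The Diffusion-Limited Aggregation model of Witten and Sander [1] is simple to state, but almost everything believed about its scaling rests on simulation. Ball, Bowler, Sander and Somfai [2] argued from noise-reduced off-lattice clusters that DLA has a single length scale, and that the reported exceptions come from one slowly decaying correction. Such a conclusion depends on extrapolation in the particle number $N$. In this paper we obtain constraints directly from the growth rule, so that they survive at sizes no simulation can reach.

Measurements agree that the mean radius of deposition grows as $R_{\rm dep}\propto N^{1/D}$ with $D\approx1.71$. Three other features have been disputed. Plischke and Rácz [3] found that the width $\xi$ of the zone of deposition, the penetration depth, has a smaller exponent than the radius. Coniglio and Zannetti [4] and Amitrano *et al.* [5] proposed multiscaling, in which the dimension varies with relative distance from the seed. Davidovitch *et al.* [6] proposed that the radius is self-averaging. Reference [2] rejected all three, finding that $\Xi=\xi/R_{\rm dep}$ tends to $0.121\pm0.003$ with correction to scaling exponent $\nu=0.33\pm0.06$. With larger clusters, Menshutin and Shchur [7] saw no evidence for this exponent and could not rule out multiscaling. Menshutin [8] later argued against multiscaling, by assuming a scaling form for the deposition probability and testing it numerically.

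Rigorous work has not reached these questions. Kesten [9] proved that the radius is $O(N^{2/3})$ on the square lattice, and Losev and Smirnov [10] reproved this by following the growth of the capacity. Dembo and Junge [11] recently excluded optimally packed limit shapes off lattice, leaving open even a disc of lower density. Halsey [12] has derived an amplitude relation between $D$ and the third moment of the growth probability. We know of no earlier proof of a power-law lower bound on $\xi$, or of the absence of multiscaling.

We will prove an inequality between radius and penetration depth which contains Kesten's bound and improves on it whenever the growth zone is thin. We then exclude multiscaling with no assumption on the form of the deposition probability, and show that the fluctuations of the cluster are determined by the profile of its growth zone. We stop short of proving $\Xi_\infty>0$ outright. It follows if $\nu>2-3/D$, or if the gaps between the arms remain comparable to the radius. All numerical values below come from published fits.

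## II. NOISE-REDUCED DLA AND ITS ELECTROSTATICS

We use the model of Ref. [2], with the particle diameter as unit of length and a noise reduction level $0<A\le1$. Ordinary DLA is $A=1$. The seed is $z_0=0$, and $B(v,\rho)$ denotes a closed disc. When $N$ particles are present, the center of a walker is excluded from the connected set
$$K_N=\bigcup_{i<N}B(z_i,1).$$
A Brownian walker from infinity first meets $K_N$ at a point $w_N$, whose distribution $q_N$ is the harmonic measure. The particle $z_i$ that it touches is its *parent*, and it is fixed at $z_N=z_i+A(w_N-z_i)$. Every bond therefore has length $A$, and any two centers are at least $A$ apart.

Radii are measured from the seed. We write $r_N=|w_N|$ and $R_{\rm ext}(N)=\max_{K_N}|z|$, so that $A\sqrt N/2\le R_{\rm ext}(N)\le N$. Angle brackets denote ensemble averages, and $R_{\rm dep}(N)=\langle r_N\rangle$. The penetration depth $\xi_N$ of one cluster is the standard deviation of $r=|w|$ under $q_N$. Both the rms depth $\langle\xi_N^2\rangle^{1/2}$ and the ensemble depth $\xi_0=(\langle r_N^2\rangle-\langle r_N\rangle^2)^{1/2}$ are at least $\langle\xi_N\rangle$. Our lower bounds apply to both, and $\Xi$ may be defined with either. The letters $C,c$ denote positive constants, absolute unless the context says otherwise.

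We need some classical potential theory [13–15]. Let $R_N$ be the logarithmic capacity of $K_N$. The Green function
$$G_N(z)=\int\ln|z-w|\,dq_N(w)-\ln R_N \tag{1}$$
is continuous, nonnegative and subharmonic. It vanishes on $K_N$, is harmonic elsewhere, and decreases with $N$. Setting $z=0$ shows that $R_N$ is the effective radius of Refs. [2,6], and Koebe's theorem compares it with the diameter:
$$\ln R_N=\int\ln r\,dq_N,\qquad R_N\le R_{\rm ext}\le \operatorname{diam}K_N\le4R_N. \tag{2}$$
A set of capacity $R$ fits in no disc of smaller radius. Hence $K_N$ meets every circle of radius at most $R_N$ centered on one of its points.

Drop the subscript, take $v\in K$, and let $g(v,\rho)$ be the maximum of $G$ on $B(v,\rho)$. Equations (1) and (2) give
$$g(v,\rho)\le\ln(4+\rho/R). \tag{3}$$
The average of $G$ over the circle of radius $2\rho$ about $v$ is $\int\ln^+(2\rho/|w-v|)\,dq$, where $\ln^+=\max(\ln,0)$. Therefore
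$$q(B(v,\rho))\le2\,g(v,2\rho). \tag{4}$$

Beurling's projection theorem [14] concerns a closed set $E$ in the unit disc. A walker from $z$ is at least as likely to hit $E$ before the unit circle as a walker from $-|z|$ is to hit $\{|w|:w\in E\}$. For the segment $[0,1]$ seen from $-\tau$, or $[\tau,1]$ seen from $0$, the latter probability is
$$\frac2\pi\arcsin\frac{1-\tau}{1+\tau}=1-\frac4\pi\arctan\sqrt\tau .$$
The first case and the maximum principle give
$$g(v,a)\le2\sqrt{a/\rho}\;g(v,\rho),\qquad 0<a\le\rho\le R. \tag{5}$$
The second case, after the inversion $z\mapsto a/z$, gives
$$q(r>a)\ge\frac1\pi\Big(1-\frac a{R_{\rm ext}}\Big),\qquad 0<a<R_{\rm ext}. \tag{6}$$

A neutral charge distribution $\sigma$ with potential $\phi_\sigma(z)=\int\ln|z-w|\,d\sigma(w)$ has energy
$$\|\sigma\|^2=-\iint\ln|z-w|\,d\sigma\,d\sigma=\frac1{2\pi}\int|\nabla\phi_\sigma|^2d^2z, \tag{7}$$
and this defines a Hilbert norm [15]. The potential of $q_k$ equals $\ln R_k$ throughout $K_k$. So for $j\le k$,
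$$\|q_k-q_j\|^2=\int G_j\,dq_k=\ln(R_k/R_j). \tag{8}$$
Let $u_a$ be the uniform distribution on $|z|=a$. Its potential is $\ln\max(|z|,a)$, so $\|u_a-u_b\|^2=|\ln(a/b)|$. Using Eq. (2) we also find
$$\lambda\equiv\|q-u_R\|^2=2\int\ln^+(r/R)\,dq=\int|\ln(r/R)|\,dq<3. \tag{9}$$
Thus $\lambda$ is at once a relative penetration depth and the squared distance of the cluster from a circle. A related formula, expressing a penetration depth through Laurent coefficients, was given by Somfai, Sander and Ball [16].

The usual depth controls $\lambda$:
$$R\lambda\le C\xi. \tag{10}$$
To see this, put $\bar r=\int r\,dq$, which lies in $[R,4R]$. Since $\ln R$ is the mean of $\ln r$, we have $\lambda\le2\int|\ln(r/a)|\,dq$ for every $a>0$, and we take $a=\bar r$. The range $r\ge\bar r/2$ contributes at most $2\xi/\bar r$ to the integral. The range $r<\bar r/2$ has probability at most $4\xi^2/\bar r^2$, so by Cauchy–Schwarz it contributes at most $(2\xi/\bar r)[\int(\ln^+(\bar r/r))^2dq]^{1/2}$. This last integral is bounded, because Eqs. (3)–(5) give $q(r\le a)\le C\sqrt{a/R}$.

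## III. PENETRATION DEPTH

A heuristic picture suggests what to expect. If the growth zone is a ring of needles with length and spacing $\xi$, each tip receives a fraction of order $\sqrt\xi/R$ of the walkers. Then $d(R^2)/dN$ is of order $\sqrt\xi$. The following theorem says that no cluster of penetration depth $\xi$ does better, however irregular it is.

**Theorem 1.** *For every $0<A\le1$ and $N\ge2$, with probability at least $1-N^{-2}$,*
$$R_N^2\le CA\sum_{k<N}\sqrt{R_k\lambda_k+\ln N}+C\ln^2N. \tag{11}$$
*By Eq. (10), the same holds with $\xi_k$ in place of $R_k\lambda_k$.*

By the Borel–Cantelli lemma, Eq. (11) holds almost surely for all large $N$. Inserting only $\lambda_k<3$ returns Kesten's bound $R_N=O(N^{2/3})$.

The one probabilistic ingredient is Kesten's counting of paths [9]. The use of capacity to measure growth goes back to Halsey [17] and appears in Ref. [10]. What we add is a local length at each particle, which limits how fast its descendants advance and whose large values must be paid for out of the energy $\lambda$.

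A *chain* with $m$ links is a sequence $i_0<i_1<\dots<i_m$ in which each particle is the parent of the next. It *lies in* $[j,k)$ if $j\le i_1$ and $i_m<k$. The *weight* of link $l$ is $q_{i_l}(B(z_{i_{l-1}},1))$, which bounds the conditional probability that the link forms.

**Lemma 1.** *With probability at least $1-N^{-2}$, the following holds for all $1\le j<k\le N$. Every chain in $[j,k)$ with $m\ge6\ln N$ links has a link of weight greater than $m/[e^2(k-j)]$.*

*Proof.* Fix $j,k,m$ and put $p=m/[e^2(k-j)]$. By successive conditioning, given indices form a chain with all weights at most $p$ with probability at most $p^m$. The number of choices of indices is at most $N\binom{k-j}{m}\le N[e(k-j)/m]^m$. The probability of failure is thus at most $Ne^{-m}\le N^{-5}$, and there are at most $N^3$ triples $(j,k,m)$. ∎

The rest of the argument is deterministic, and we assume that the event of Lemma 1 occurs. Making no attempt to optimize constants, we set
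$$\sqrt\delta=\frac1{4\times10^5},\qquad \eta=\frac{\delta}{182e^2},\qquad L=\frac6\delta\ln N,\qquad s_j=\frac{R_j\lambda_j}{24}+L .$$

**Lemma 2.** *If $R_j\ge8L$, $j<k\le N$ and $k-j\le\eta R_j\sqrt{s_j}/A$, then $\ln(R_k/R_j)\le s_j/R_j\le1/4$.*

*Proof.* Quantities without a subscript refer to time $j$. Since $\lambda<3$, we have $s\le R/4$.

*The local length.* For each particle center $v$ present at time $j$, let $h_0(v)$ be the largest $\rho\ge0$ with $g(v,\rho)\ge16\rho/R$. Equation (3) gives $h_0\le R/8$. Put $h(v)=\max(s,h_0(v))$. Then $h(v)\le R/4$ and
$$g(v,\rho)\le16\rho/R\qquad\text{for all }\rho\ge h(v). \tag{12}$$

Call $v$ *exposed* if $h(v)>s$. We claim that if exposed centers $v_i$, with $h_i=h(v_i)$, have disjoint discs $B(v_i,2h_i)$, then
$$\sum_ih_i^2\le R^2\lambda. \tag{13}$$
Consider a circle about $v_i$ of radius $\rho\in[h_i,2h_i]$. By the maximum principle, $G\ge16h_i/R$ somewhere on it. The circle meets $K$, so $G$ also vanishes somewhere on it. The function $\ln^+(|z|/R)$ varies by at most $4h_i/R$ there. Hence $\phi=G-\ln^+(|z|/R)$ varies by at least $12h_i/R$, and
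$$\oint|\nabla\phi|^2\,|dz|\ge\frac{(12h_i/R)^2}{2\pi\rho}.$$
Now $\phi$ is the potential of $q-u_R$, so its total Dirichlet integral is $2\pi\lambda$. Integrating over $\rho$ and summing over the disjoint annuli gives $144\ln2\sum_i h_i^2\le4\pi^2R^2\lambda$, which implies Eq. (13).

*Confinement of new growth.* Take a particle added in $[j,k)$. Let $v$ be its most recent ancestor present at time $j$, and write $h=h(v)$. We claim that the particle lies in $B(v,\delta h)$.

If not, follow its line of descent from $v$ up to the first particle outside that disc. This is a chain in $[j,k)$ with $m>\delta h/A\ge6\ln N$ links, and the parent $v'$ in each link lies in $B(v,\delta h)$. Let $t\ge j$ be the time at which such a link forms. Apply Eqs. (4) and (5) to $K_t$, then use $G_t\le G$ and Eq. (12):
$$q_t(B(v',1))\le2g_t(v',2)\le4\sqrt{2/h}\;g_t(v',h)\le4\sqrt{2/h}\;g(v,2h)\le\frac{182\sqrt h}{R}.$$
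Lemma 1 now gives $\delta h/[Ae^2(k-j)]<182\sqrt h/R$. Thus $k-j>\eta R\sqrt h/A\ge\eta R\sqrt s/A$, contrary to hypothesis.

Since $\delta h\ge1$, the set $K_k\setminus K$ is covered by the discs $B(v,2\delta h(v))$. On such a disc, Eqs. (5) and (12) give
$$G\le46\sqrt\delta\;h(v)/R. \tag{14}$$

*The gain in capacity.* By Eq. (8) we must bound $\int G\,dq_k$, and $G$ vanishes on $K$. The discs whose centers are not exposed contribute at most $46\sqrt\delta\,s/R$ in total.

Go through the exposed centers in order of decreasing $h$, retaining $v$ whenever $B(v,2h(v))$ misses the discs already retained. The retained centers $v_i$ satisfy Eq. (13). Every exposed $v$ has $B(v,h(v))\subset B(v_i,5h_i)$ for some $i$ with $h_i\ge h(v)$. Moreover Eq. (4), $G_k\le G$ and Eq. (12) give
$$q_k(B(v_i,5h_i))\le2g(v_i,10h_i)\le320h_i/R.$$
Combining these facts with Eq. (14) and $\lambda\le24s/R$,
$$\ln\frac{R_k}{R}\le46\sqrt\delta\Big[\frac sR+320\sum_i\frac{h_i^2}{R^2}\Big]\le46\times7681\,\sqrt\delta\;\frac sR\le\frac sR. \qquad∎$$

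*Proof of Theorem 1.* If $R_N<8L$ there is nothing to prove. Otherwise start at the first time when the capacity reaches $8L$. By Eq. (2) it is then at most $32L+1$.

Divide the subsequent growth into consecutive blocks, giving a block that starts at $j$ the length $T=\lfloor\eta R_j\sqrt{s_j}/A\rfloor$. Our constants make $T\ge1$, so $T\ge\eta R_j\sqrt{s_j}/(2A)$. For a block completed by time $N$, Lemma 2 gives
$$R_{j+T}^2-R_j^2\le R_j^2\big(e^{2s_j/R_j}-1\big)\le3R_js_j. \tag{15}$$

The depth cannot collapse within a block. For $j\le t\le j+T$, the triangle inequality through $q_t$ and $u_{R_t}$ gives
$$\sqrt{\lambda_j}\le\sqrt{\lambda_t}+2\sqrt{\ln(R_t/R_j)} .$$
Hence $\lambda_j\le2\lambda_t+8s_j/R_j$. This gives $s_j\le2s_t+s_j/3$, that is, $s_t\ge s_j/3$. Consequently
$$\sum_{t=j}^{j+T-1}\sqrt{s_t}\ge\frac{\eta R_js_j}{4A}.$$
Comparing with Eq. (15), each complete block increases $R^2$ by at most $(12A/\eta)\sum_t\sqrt{s_t}$, summed over that block. The last, incomplete block multiplies $R^2$ by at most $e^{1/2}$. Adding the blocks proves Eq. (11). ∎

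We now take the ensemble average. The exceptional event contributes at most $1$ to $\langle R_N^2\rangle$, and $R_{\rm dep}\le4\langle R_N\rangle$. Concavity of the square root then gives, for all $N\ge2$ and all $A$,
$$\frac1N\sum_{k<N}\langle\xi_k\rangle\ \ge\ c\,\frac{R_{\rm dep}(N)^4}{N^2}-\ln N. \tag{16}$$

**Corollary.** *Suppose $R_{\rm dep}=N^{1/D+o(1)}$ with $D<2$. Then*
$$\limsup_{N\to\infty}\frac{\ln\langle\xi_N\rangle}{\ln N}\ge\frac4D-2.$$
*If in addition $\Xi(N)=\Xi_\infty+O(N^{-\nu})$ with $\nu>2-3/D$, then $\Xi_\infty>0$.*

*Proof.* The right side of Eq. (16) is $N^{4/D-2+o(1)}$, and the exponent is positive. This gives the first statement. If $\Xi_\infty=0$, then $\langle\xi_N\rangle\le N^{1/D-\nu+o(1)}$, which requires $\nu\le2-3/D$. ∎

For $D=1.711$ the exponent of $\xi$ is at least $0.337$, and the threshold for $\nu$ is $0.247$. The value $\nu=0.33\pm0.06$ of Ref. [2] lies above the threshold. A correction with that exponent, leading to a vanishing limit, is therefore impossible. This is a constraint and not an independent measurement, since $\nu$ and $\Xi_\infty$ were extracted from the same data. A slower decay of $\Xi$, such as that proposed in Ref. [3], is not excluded by Eq. (16).

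Any decay of $\Xi$, however slow, has a strong geometrical consequence. Let $d(\theta)$ be the distance from $Re^{i\theta}$ to $K$. Then every cluster satisfies
$$\int_0^{2\pi}d(\theta)\,\frac{d\theta}{2\pi}\le6R\lambda\le C\xi. \tag{17}$$

To prove this, put $a(\theta)=\ln(1+d(\theta)/R)$, so that $|a'|\le1$, and let $\bar a$ be its angular mean. Define
$$f(Re^{t+i\theta})=\max(a(\theta)-|t|,0).$$
A point with $|t|<a(\theta)$ is closer than $d(\theta)$ to $Re^{i\theta}$, so $f$ vanishes on $K$. Hence $\int f\,d(u_R-q)=\bar a$. In the conformal coordinates $(t,\theta)$ we find $\frac1{2\pi}\int|\nabla f|^2\le4\bar a$. For neutral $\sigma$, integration by parts and Eq. (7) give
$$\Big(\int f\,d\sigma\Big)^2\le\|\sigma\|^2\,\frac1{2\pi}\int|\nabla f|^2. \tag{18}$$
Thus $\bar a\le4\lambda$. Finally $d\le R$ because $0\in K$, so $a\ge(d/R)\ln2$, and Eq. (17) follows.

Later growth only reduces $d(\theta)$. Suppose, then, that the infinite cluster has mean gap at least $\epsilon r$ on every large circle of radius $r$. It follows that $\xi_N\ge c\epsilon R_N$ for all large $N$. An anomalous penetration depth would require the gaps between the arms to close on the scale of the radius.

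## IV. MULTISCALING

We turn to the proposal [4,5] that the mean density of an $N$-particle cluster has the form
$$n_N(xR_{\rm gyr})=R_{\rm gyr}^{\,D(x)-2+o(1)},\qquad R_{\rm gyr}(N)^2=\frac1N\sum_{k\le N}\langle r_k^2\rangle, \tag{19}$$
with a nonconstant function $D(x)$. It was already noticed [5] that $D(x)$ cannot increase, because deposited particles are never removed. The remaining possibility is a decrease, which would mean that the outer parts of the cluster hold a vanishing fraction of the mass. Equation (6) prevents this: whatever reaches a macroscopic distance beyond a circle captures a finite share of the walkers.

Let $M_N(a,b)$ count the $k\le N$ with $a<r_k\le b$. Contact points and final centers differ by less than one diameter, which is immaterial here. We give one statement for a single cluster, with no hypotheses, and one in the normalization of Eq. (19).

**Theorem 2.** *(a) For $0<x<y\le1$ there is a constant $c(x,y)>0$ such that, for every $A$, almost surely*
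$$\limsup_{N\to\infty}\frac1N\,M_N\big(xR_{\rm ext}(N),\,yR_{\rm ext}(N)\big)\ge c(x,y).$$

*(b) Suppose $R_{\rm gyr}(\lfloor\beta N\rfloor)/R_{\rm gyr}(N)\to\beta^{1/D}$ for each $\beta>0$, as it does for a power law. Define*
$$x_*=\sup\Big\{x:\ \limsup_{N\to\infty} \operatorname{Prob}\big[R_{\rm ext}(N)>xR_{\rm gyr}(N)\big]>0\Big\}.$$
*Then $x_*\ge\limsup R_{\rm dep}/R_{\rm gyr}$, and for $0<x<x_*$ and $y>x$,*
$$\limsup_{N\to\infty}\frac1N\,\big\langle M_N(xR_{\rm gyr},\,yR_{\rm gyr})\big\rangle>0 .$$

*Proof of (a).* Write $b(N)=R_{\rm ext}(N)$. Put $\epsilon=\frac13\ln(y/x)$ and $\Lambda=\ln(1/y)$, and fix an integer $J>8\Lambda/\epsilon$. Let $N_l=\lceil e^{l\epsilon/2}\rceil$ and $f_l=\ln b(N_l)$. The bounds on $R_{\rm ext}$ in Sec. II give
$$l\epsilon/4-O(1)\le f_l\le l\epsilon/2+O(1). \tag{20}$$
Call $l$ *quiet* if $f_l-f_{l-1}\le\epsilon$. By the upper bound, infinitely many $l$ are quiet.

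We claim that infinitely many quiet $l$ also satisfy $f_{l+J}-f_l\ge\Lambda$. Suppose this fails for all large quiet $l$, and let $l'$ be the last quiet index in $[l,l+J]$. Each step from $l'$ to $l+J$ adds more than $\epsilon$, so $l+J-l'<\Lambda/\epsilon<J/8$. Hence
$$f_{l'}-f_l<\Lambda<(l'-l)\,\epsilon/7 .$$
Iterating from $l'$ contradicts the lower bound in Eq. (20). This proves the claim.

By Eq. (6), the event $r_k>e^{-\epsilon}b(k)$ has conditional probability at least $(1-e^{-\epsilon})/\pi$, whatever the past. By the strong law for martingales with bounded increments, it occurs for at least
$$\Big[\tfrac1\pi(1-e^{-\epsilon})(1-e^{-\epsilon/2})-o(1)\Big]N_l$$
of the indices $k\in(N_{l-1},N_l]$. If $l$ is quiet, all these walkers land in the shell $e^{-2\epsilon}b(N_l)<r\le b(N_l)$.

Take $l$ as in the claim, and let $N^*$ be the first $N\ge N_l$ with $b(N)\ge b(N_l)/y$. Then $N^*\le N_{l+J}$ and $b(N^*)\le b(N_l)/y+1$. Since $x/y=e^{-3\epsilon}$, for large $l$ the shell lies between $xb(N^*)$ and $yb(N^*)$. This proves (a) with
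$$c(x,y)=\tfrac1\pi(1-e^{-\epsilon})(1-e^{-\epsilon/2})\,e^{-J\epsilon/2}.$$

*Proof of (b).* Write $\mathcal R(N)=R_{\rm gyr}(N)$. For $k\ge N$, Eq. (2) and Jensen's inequality give $\langle r_k^2\rangle\ge\langle R_N^2\rangle$. Therefore
$$\langle R_{\rm ext}(N)^2\rangle\le16\langle R_N^2\rangle\le32\,\mathcal R(2N)^2,$$
so $R_{\rm ext}/\mathcal R$ has bounded second moment. Its mean is at least $R_{\rm dep}/\mathcal R$, and the lower bound on $x_*$ follows.

Choose $x<x_1<x_2<x_*$. There is $p>0$ such that $\operatorname{Prob}[R_{\rm ext}(N)>x_2\mathcal R(N)]\ge p$ for infinitely many $N$, and we consider only these. Choose $\tau>1$ with $\tau^{1/D}<x_1/x$, and put $N'=\lfloor\tau N\rfloor$. For $N<k\le N'$, Eq. (6) gives
$$\operatorname{Prob}[r_k>x_1\mathcal R(N)]\ge p'\equiv p\,(1-x_1/x_2)/\pi .$$
By the second moment bound there is a fixed $X$ with $\operatorname{Prob}[r_k>X\mathcal R(N)]\le p'/2$. Hence
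$$\langle M_{N'}(x_1\mathcal R(N),X\mathcal R(N))\rangle\ge p'(N'-N)/2.$$

Fix $1<\gamma<y/x$ and cover $(x_1,X]$ by finitely many intervals $(a,\gamma a]$ with $a\ge x_1$. For one of them, $\langle M_{N'}(a\mathcal R(N),\gamma a\mathcal R(N))\rangle$ is at least a fixed positive multiple of $N$ infinitely often. Both $\gamma a/y$ and $\tau^{1/D}$ are less than $a/x$, so we can choose $\beta>\tau$ with $\gamma a/y<\beta^{1/D}<a/x$. At the later time $N''=\lfloor\beta N\rfloor$, this shell lies between $x\mathcal R(N'')$ and $y\mathcal R(N'')$ once $N$ is large. It retains its mass, which proves (b). ∎

Now suppose that $R_{\rm gyr}$ grows as in (b), and that Eq. (19) holds locally uniformly in $x$ with $D(x)$ continuous. The shell between $x$ and $y$ then has mean mass $R_{\rm gyr}^{\max_{[x,y]}D(\cdot)+o(1)}$. This mass never exceeds $N=R_{\rm gyr}^{D+o(1)}$, and for $x<x_*$ it is infinitely often comparable to $N$. Letting $y\to x$, we conclude that
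$$D(x)=D\qquad\text{for all }0<x<x_* . \tag{21}$$
For $x>x_*$, the probability that a cluster has any particle beyond $xR_{\rm gyr}$ tends to zero. A smaller exponent there would describe only a vanishing fraction of the ensemble.

Reference [2] reached $D(x)\to D$ from a fitted correction to scaling and a fixed, nearly Gaussian, deposition profile. These were the two inputs questioned in Ref. [7], and Eq. (21) needs neither. It also holds whether or not $\Xi$ tends to zero. The amplitudes of Ref. [2] give $x_*\ge0.733/0.501\approx1.46$. The peak in $D(x)$ near $x=1.4$, which persisted in the data of Ref. [7], therefore cannot be asymptotic.

## V. ENSEMBLE FLUCTUATIONS

Reference [2] interpreted the slow drift of $\Xi$ as the flow of a renormalized noise, because the corrections to several quantities vanished at about the same value of $A$. If noise is measured in the norm (7), the link with the penetration depth is an identity. It rests on the constancy of the potential over the cluster, which Dembo and Junge [11] also exploit, with a different kernel, to bound the perimeter on the lattice.

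Let $(\cdot,\cdot)$ be the inner product of that norm. Define the covariance of the growth probability and the variance of the mass by
$$S_{jk}=\big\langle\big(q_j-\langle q_j\rangle,\ q_k-\langle q_k\rangle\big)\big\rangle,$$
$$V_N=\big\langle\|m_N-\langle m_N\rangle\|^2\big\rangle=\frac1{N^2}\sum_{j,k\le N}S_{jk},\qquad m_N=\frac1N\sum_{k\le N}q_k .$$
The measure $m_N$ is the deposited mass with shot noise removed. Indeed, for bounded $f$ the difference $N^{-1}\sum_{k\le N}f(w_k)-\int f\,dm_N$ is a sum of martingale increments, with rms at most $\max|f|/\sqrt N$. By Eq. (18), $V_N$ bounds the variance of every smooth observable $\int f\,dm_N$ in units of $\frac1{2\pi}\int|\nabla f|^2$.

**Theorem 3.** *Let a prime refer to an independent cluster.*

*(a) For every $A$ and $j\le k$,*
$$S_{jk}=\big\langle\ln^+(r_j/r_k')\big\rangle;\qquad\text{in particular}\quad S_{NN}=\tfrac12\big\langle|\ln(r_N/r_N')|\big\rangle. \tag{22}$$

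*(b) Suppose $\ln r_N-D^{-1}\ln N$ converges in distribution to $Y$, with convergence of the first absolute moment to a finite limit. Put $\Delta=Y-Y'$. Then*
$$V_N\to V_\infty=\frac1{2D}\Big\langle e^{-D|\Delta|}-1+D|\Delta|\Big\rangle\le\frac D2\operatorname{Var}Y. \tag{23}$$

*(c) With no scaling assumption, whenever $R_{\rm dep}\ge CN^{1/2}(\ln N)^{1/4}$,*
$$V_N\ge\frac{c\,R_{\rm dep}^6}{N^4\ln N}. \tag{24}$$

*Proof.* (a) Write $I(\sigma,\sigma')=\iint\ln|z-w|\,d\sigma\,d\sigma'$. Then
$$S_{jk}=I(\langle q_j\rangle,\langle q_k\rangle)-\langle I(q_j,q_k)\rangle .$$
The ensemble means are rotationally symmetric, so the first term is $\langle\ln\max(r_j,r_k')\rangle$. Since $K_j\subset K_k$, the second is $\langle\ln R_k\rangle$, which equals $\langle\ln r_k'\rangle$ by Eq. (2). Subtracting gives Eq. (22).

(b) The hypothesis allows us to couple $\ln r_k-D^{-1}\ln k$ to $Y$ with mean absolute error $\epsilon_k\to0$. Hence, for $j\le k$, $S_{jk}$ differs from $\langle\max(\Delta+D^{-1}\ln(j/k),0)\rangle$ by at most $\epsilon_j+\epsilon_k$. The double sum converges to
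$$\int_0^1\big\langle\max(\Delta+D^{-1}\ln t,\,0)\big\rangle\,dt .$$
For fixed $\Delta>0$ the integral is $\Delta-(1-e^{-D\Delta})/D$, and otherwise it is zero. The symmetry of $\Delta$ gives the formula. The upper bound follows from $e^{-t}-1+t\le t^2/2$.

(c) Put $\ell_k=\langle\ln R_k\rangle$, $\Gamma_k=\langle\lambda_k\rangle/4<1$ and $\bar\lambda=N^{-1}\sum_{k\le N}\langle\lambda_k\rangle$. We saw below Eq. (10) that $\int|\ln(r/a)|\,dq\ge\lambda/2$ for every $a$. With Eq. (22) this gives $S_{kk}\ge\Gamma_k$. Equation (8) gives $S_{jj}+S_{kk}-2S_{jk}\le|\ell_j-\ell_k|$, and Eq. (22) gives $S_{jk}\ge0$. Therefore
$$2S_{jk}\ge\max\big(\Gamma_j+\Gamma_k-|\ell_j-\ell_k|,\,0\big)\ge|E_j\cap E_k|,\qquad E_k=[\ell_k-\Gamma_k,\ \ell_k+\Gamma_k].$$
All the intervals $E_k$ lie in $[-1,1+\ln N]$. Applying Cauchy–Schwarz to the sum of their indicator functions,
$$V_N\ge\frac{\bar\lambda^2}{8(2+\ln N)} .$$

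On the other hand, Eq. (11) implies $R_N^2\le C\sqrt{R_N}\sum_{k<N}\sqrt{\lambda_k}+CN\sqrt{\ln N}$. Solving for $R_N$ and averaging with Jensen's inequality,
$$R_{\rm dep}\le CN^{2/3}\bar\lambda^{1/3}+CN^{1/2}(\ln N)^{1/4}.$$
Under the hypothesis of (c), with a sufficiently large constant, this gives $\bar\lambda\ge cR_{\rm dep}^3/N^2$. Equation (24) follows. ∎

Equation (22) says that the ensemble variance of the growth probability is half the mean absolute difference of the logarithmic deposition radius, at every size and noise level. These measures of noise and of penetration depth therefore share all their corrections to scaling.

Equation (23) shows that, at a fixed point, the mass is self-averaging exactly when the limiting growth zone has zero width. It also shows that the noise is second order in that width. Approximating $\operatorname{Var}Y$ by $(\xi_0/R_{\rm dep})^2=(0.091/0.733)^2$ from Ref. [2] predicts $V_\infty\approx0.01$. This quantity differs from the noise $A^*$ of Ref. [2], which is defined through the extremal radius, but its smallness needs no explanation beyond that of $\Xi$.

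Finally, for any $D<2$, Eq. (24) puts the fluctuations a power of $N$ above the shot noise level $1/N$, however small $A$ is. For $D=1.711$ they cannot decay faster than about $N^{-0.49}$.

## VI. SUMMARY

Part of the simple scaling picture of two-dimensional DLA is now independent of simulation. There is no multiscaling in the region that typical clusters reach. The penetration depth limits the growth rate through Eq. (11), and must diverge as a power if $D<2$. The ensemble variance of the mass is fixed by the one-point distribution of deposition radii.

The main question left open is whether $\Xi$ stays away from zero. We have reduced it to either of two properties, a correction exponent above $2-3/D$ or the persistence of macroscopic gaps, but have proved neither. The step that limits our exponent is Eq. (5), which allows every tip to be as sharp as a needle at every scale. The constants in Theorem 1 are also far too large for a useful comparison of amplitudes with simulations.

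The inequality $D<2$ is itself unproved, and without it Eq. (16) need not make $\xi$ diverge. Nor have we decided the claim of Ref. [6] about the effective radius. The variance $V_N$ combines fluctuations of size and of shape, and a positive limit could in principle come from shape alone.
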